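\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@theorem\makeatother

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The unstable Gromov-Lawson-Rosenberg counterexample
without geometric measure theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
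One surgery on the $5$-torus gives a spin manifold with fundamental group
$\Z^4\times\Z/3$ whose Rosenberg index is zero and which has no metric of
positive scalar curvature. We reprove this theorem of Schick by elementary
means. Level sets of a smooth solution of one scalar elliptic equation
replace area-minimizing currents. The index vanishes because a Dirac
operator on the flat torus is invertible.
\end{abstract}

\section{Two obstructions to positive scalar curvature}

\begin{definition}
We say that a closed manifold is \emph{psc} if it has a Riemannian metric
whose scalar curvature $R$ is positive everywhere. Disconnected and empty
manifolds are allowed.
\end{definition}

The first obstruction is Rosenberg's index
\cite[Section 3]{RosenbergIII}; see also \cite[Section 2]{StolzSurvey}.
We need only its defining properties.

\begin{theorem}\label{index}
Let $M^m$ be a closed Riemannian spin manifold, $\pi$ a discrete group and
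$f\colon M\to B\pi$ a map. Twist the Clifford-linear Dirac operator with
the flat bundle $f^*(E\pi\times_\pi C^*_{red}\pi)$, using the real reduced
$C^*$-algebra. The resulting self-adjoint operator $D$ has an index
\[ \ind(M,f)\in KO_m(C^*_{red}\pi), \]
which depends only on $[M,f]\in\Omega^{spin}_m(B\pi)$. It is zero if $D$
is invertible, which is the case when $R>0$.
\end{theorem}

The unstable Gromov-Lawson-Rosenberg conjecture
\cite{GromovLawson,RosenbergI} asserts a converse: if $M$ is connected,
$m\ge5$, and the index vanishes for the map classifying the universal
covering, then $M$ is psc. This is true for simply connected $M$
\cite{Stolz}. Schick \cite{Schick} disproved it in general with a second
obstruction, the descent of Schoen and Yau \cite{SY79}. The following case
of the descent is enough.

\begin{theorem}\label{descent}
Let $N^n$ be closed, oriented and psc, with $3\le n\le5$. Every
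$a\in H^1(N,\Z)$ is Poincar\'e dual to a closed oriented hypersurface
which is psc.
\end{theorem}

In \cite{Schick} the hypersurface is an area minimizer. Its existence and
smoothness are quoted from the compactness and regularity theory of
integral currents \cite{Federer}, and this is the deep part of the
argument. The recent extension of the obstruction to all dimensions
\cite{BiZhu,Jia} uses the same theory, together with an analysis of the
singular sets.

Section \ref{graphs} proves Theorem \ref{descent} without this theory.
All hypersurfaces in the proof are smooth, and the tools are the maximum
principle, linear Schauder theory \cite[Chapter 6]{GT} and Simons'
identity. The simplification lies in what has to be known: the text is
longer than Schick's note because it includes the analysis instead of
quoting it. We use the theorem in the following form.

\begin{corollary}\label{cup}
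Let $N^n$ be closed, oriented and psc, with $2\le n\le5$. For all
$a_1,\dots,a_{n-1}\in H^1(N,\Z)$ and $b\in H^1(N,\Z/3)$,
\[ \langle a_1\cup\dots\cup a_{n-1}\cup b,[N]\rangle=0\in\Z/3. \]
\end{corollary}
\begin{proof}
If $n=2$, then $N$ is a union of spheres by Gauss-Bonnet, so $b=0$. If
$n>2$, choose a psc hypersurface $\Sigma$ dual to $a_1$. Up to sign the
number is $\langle a_2\cup\dots\cup a_{n-1}\cup b,[\Sigma]\rangle$, which
vanishes by induction.
\end{proof}

\section{Hypersurfaces from graphs}\label{graphs}

We will represent $a$ by a map $u$ to a very long circle, chosen so that
its graph is stable up to a small error. Some long piece of the graph is
then almost a product $\Sigma\times[-\ell,\ell]$, and $\Sigma$ is the
hypersurface we want.

The bound $n\le5$ enters through a lemma of Schoen, Simon and Yau
\cite{SSY}, whose proof we include.

\begin{lemma}\label{flat}
Let $S^n\to\R^{n+1}$, $n\le5$, be a complete connected minimal immersion
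with second fundamental form $A$. Assume that
$\int\abs{A}^2\psi^2\le\int\abs{\nabla\psi}^2$ for all compactly supported
Lipschitz functions $\psi$, and that the intrinsic balls of radius $r$
about some point have volume at most $Cr^n$. Then $A=0$.
\end{lemma}
\begin{proof}
Put $f=\abs A$. Simons' identity \cite{Simons} is
$\frac12\Delta f^2=\abs{\nabla A}^2-f^4$. The tensor $A_{ijk}=\nabla_kA_{ij}$
is totally symmetric and trace-free. At a point where $f>0$, diagonalize
$A$ and set $P=\sum_{i,k}A_{iik}^2$ and $Q=\sum_{i\ne k}A_{iik}^2$.
Cauchy-Schwarz gives $\abs{\nabla f}^2\le P\le nQ$, and symmetry gives
$\abs{\nabla A}^2\ge P+2Q$. Hence $f\Delta f+f^4\ge\frac25\abs{\nabla f}^2$.
For $w=f^{8/5}$ this becomes
\[ w\Delta w+\tfrac85f^2w^2\ge\tfrac58\abs{\nabla w}^2
   \qquad\text{where } w>0. \]
Let $\eta$ be a cutoff function. Multiply by $\eta^2(1-\epsilon/w)_+$,
integrate by parts and let $\epsilon\to0$. Together with the hypothesis
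for $\psi=w\eta$, this gives
\[ \tfrac{13}8\int\eta^2\abs{\nabla w}^2
   +2\int w\eta\langle\nabla w,\nabla\eta\rangle
   \le\tfrac85\int f^2w^2\eta^2
   \le\tfrac85\int\abs{\nabla(w\eta)}^2 . \]
As $\frac{13}8>\frac85$, Young's inequality bounds
$\int\eta^2\abs{\nabla w}^2$, and therefore $\int f^2w^2\eta^2$, by
$C\int w^2\abs{\nabla\eta}^2$. Take $\eta=\zeta^{13/5}$, where $\zeta\ge0$
is $1$ on the ball of radius $r$, vanishes outside the ball of radius $2r$
and has $\abs{\nabla\zeta}\le1/r$. We get
$\int(f\zeta)^{26/5}\le C\int(f\zeta)^{16/5}\abs{\nabla\zeta}^2$, so by
H\"older's inequality
\[ \int(f\zeta)^{26/5}\le C\int\abs{\nabla\zeta}^{26/5}\le Cr^{n-26/5}. \]
Let $r\to\infty$.
\end{proof}

Now let $N$ and $a$ be as in Theorem \ref{descent}. We may assume that $N$
is connected. Fix a metric $g$ with $R_g\ge\sigma>0$ and a smooth map
$\theta\colon N\to\R/\Z$ representing $a$. Constants $C$, $C_k$ depend
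only on $N$, $g$ and $\theta$. For $0<\kappa\le1$ and $0\le s\le1/\kappa$,
consider the following equation for $v\in C^\infty(N)$:
\begin{equation}\label{pde}
 \Div_g\frac{du}{W}=\kappa v,\qquad\text{where}\quad
 u=s\theta+v,\quad W=\sqrt{1+\abs{du}_g^2}.
\end{equation}
Here $u$ is a real function on the universal covering $\tilde N$, and $du$
descends to $N$. The graph $\tilde G\subset\tilde N\times\R$ of $u$ is a
Riemannian covering of the closed manifold
\[ G=(N,\;g+du^2). \]
From now on $\nabla$, $\Delta$ and unmarked norms refer to the graph,
while $\Ric$ is the Ricci tensor of $\tilde N\times\R$.

Let $t$ be the coordinate on $\R$, let $\nu$ be the upward unit normal,
and put $\phi=\langle\nu,\partial_t\rangle=1/W$. The graph has second
fundamental form $A=\phi\Hess_gu$, and \eqref{pde} says that its mean
curvature is $H=\kappa v$. Differentiating the parallel unit field
$\partial_t=\nabla u+\phi\nu$ gives
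\begin{equation}\label{height}
 \abs{\nabla u}^2=1-\phi^2,\qquad \nabla^2u=\phi A,\qquad
 \nabla\phi=-A(\nabla u).
\end{equation}
The divergence of the last formula is, by the Codazzi equation,
\[ \Delta\phi+\bigl(\abs A^2+\Ric(\nu,\nu)\bigr)\phi
   =-\langle\nabla H,\nabla u\rangle=-\kappa\phi^2g(dv,du). \]
Since $dv=du-s\,d\theta$, we have
$\phi\,g(dv,du)\ge W-1-s\abs{d\theta}_g$. Thus
\begin{equation}\label{jacobi}
 -\frac{\Delta\phi}{\phi}\ge\abs A^2+\Ric(\nu,\nu)+\kappa W-\delta,
 \qquad \delta:=\kappa\bigl(1+s\max\abs{d\theta}_g\bigr)\le C.
\end{equation}
Integration by parts shows that
$\int(-\Delta\phi/\phi)\psi^2\le\int\abs{\nabla\psi}^2$. Consequently, for
compactly supported Lipschitz functions $\psi$ on $G$ or on $\tilde G$,
\begin{equation}\label{stable}
 \int\bigl(\abs A^2+\Ric(\nu,\nu)-\delta\bigr)\psi^2
 \le\int\abs{\nabla\psi}^2.
\end{equation}

\begin{lemma}\label{bounds}
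Every solution of \eqref{pde} satisfies $\kappa W\le C$, $\abs H\le C$ and
$\abs{\nabla^kA}\le C_k$ for all $k\ge0$.
\end{lemma}
\begin{proof}
At a minimum of $\phi$ the left side of \eqref{jacobi} is nonpositive.
This gives $\kappa\max W\le C$, and so $\abs{dH}_g=\kappa\abs{dv}_g\le C$.
By \eqref{pde}, $H$ has mean zero on $(N,g)$. Hence $\abs H\le C$.

Extend $\nu$ to $\tilde N\times\R$ independently of $t$. It is a unit field
with divergence $-\kappa v$. Apply the divergence theorem to the part of a
ball $B_r\subset\tilde N\times\R$ below the graph. For $r$ less than a
fixed $r_0$ we obtain
\begin{equation}\label{area}
 \vol(\tilde G\cap B_r)\le\vol(\partial B_r)+C\vol(B_r)\le Cr^n.
\end{equation}

Next, a bound on $A$ implies bounds on all its derivatives. Indeed, it
makes $\tilde G$ locally a $C^2$-bounded graph over a disc of fixed radius
in each tangent plane, in normal coordinates. The mean curvature is
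bounded, and it is the restriction of the function $\kappa(t-s\theta)$,
whose derivatives of each positive order are uniformly bounded. So the
interior Schauder estimates apply.

Suppose finally that $\Lambda=\max\abs A$ tends to infinity along a
sequence of solutions, with $\kappa$ and $s$ allowed to vary. Multiply
lengths by $\Lambda$, and choose base points where the maximum is
attained. The ambient spaces converge to $\R^{n+1}$, the rescaled graphs
have $\abs A\le1$, and the preceding paragraph applies to them uniformly.
By Arzel\`a-Ascoli, a subsequence converges smoothly, as pointed
immersions, to a complete connected $S\to\R^{n+1}$ with $\abs A=1$ at the
base point. The rescaling divides $H$ by $\Lambda$, and it divides
$\Ric(\nu,\nu)$ and $\delta$ by $\Lambda^2$. So $S$ is minimal, and
\eqref{stable} and \eqref{area} give the hypotheses of Lemma \ref{flat}.
This is a contradiction.
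\end{proof}

\begin{lemma}\label{exists}
Equation \eqref{pde} has a solution for all $0<\kappa\le1$ and
$0\le s\le1/\kappa$.
\end{lemma}
\begin{proof}
Fix $\kappa$, and consider the set of $s\in[0,1/\kappa]$ for which there
is a solution. It contains $0$, with $v=0$. The linearized operator is
$\xi\mapsto\Div_g(B\,d\xi)-\kappa\xi$ with $B$ positive definite, and this
is an isomorphism $C^{2,1/2}\to C^{0,1/2}$. By the implicit function
theorem and Schauder regularity, the set is open. Lemma \ref{bounds} bounds
$v$, $du$ and $\abs{\Hess_gu}_g\le W^3\abs A$ independently of $s$. The
equation is therefore uniformly elliptic with uniformly Lipschitz
coefficients. Schauder estimates bound all derivatives of $v$, so the set
is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Fix $\ell$ with $\ell^2\ge12/\sigma$. For large $L$, solve \eqref{pde}
with $s=L$ and $\kappa=L^{-2}$. Then $u$ is a map $N\to\R/L\Z$ homotopic to
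$L\theta$, so its regular level sets are dual to $a$. We write $o(1)$ for
terms which tend to zero uniformly as $L\to\infty$. For instance,
$\delta=o(1)$.

\emph{A long piece of the graph is almost vertical.}
By Lemma \ref{bounds}, and because $g+du^2\ge g$, the manifolds $G$ have
uniformly bounded geometry. By \eqref{height}, all derivatives of $\phi$
are uniformly bounded. Moreover
\[ \int_G\phi=\vol(N,g), \]
whatever $L$ is. Fix $\epsilon>0$. The unit ball about a point with
$\phi\ge\epsilon$ contributes a positive amount, independent of $L$, to
this integral. Hence $\{\phi\ge\epsilon\}$ is covered by a bounded number
of balls of radius $2$. As $u$ is $1$-Lipschitz on $G$, the image of this
set lies in a bounded number of arcs of length $4$. For large $L$ it
therefore misses an arc $[c-\ell-1,c+\ell+1]$ of $\R/L\Z$.

Let $\epsilon$ tend to zero slowly as $L\to\infty$, and put
\[ U=u^{-1}[c-\ell,c+\ell],\qquad \Sigma=u^{-1}(c). \]
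Then $\phi=o(1)$ on the unit neighbourhood of $U$. Interpolation with the
$C^3$ bound gives $\phi=o(1)$ in $C^2(U)$. By \eqref{height},
\begin{equation}\label{parallel}
 \abs{\nabla u}=1+o(1)\ \text{ on } U,\qquad
 \nabla^2u=o(1)\ \text{ in } C^2(U).
\end{equation}
In particular $c$ is a regular value.

\emph{This piece is almost a product.}
The flow of $\nabla u/\abs{\nabla u}^2$ identifies $U$ with
$\Sigma\times[-\ell,\ell]$. In these coordinates the metric is
$g_\tau+\abs{\nabla u}^{-2}d\tau^2$, and $\partial_\tau g_\tau$ is the
restriction of $2\nabla^2u/\abs{\nabla u}^2$ to the level sets. So the
metric lies between $(1\pm o(1))(g_\Sigma+d\tau^2)$.

By \eqref{parallel}, $\Ric_G(\nabla u)=\Div\nabla^2u-d\Delta u$ is $o(1)$
in $C^1(U)$. The Gauss equation for $\Sigma\subset G$ now gives
$R_G=R_\Sigma+o(1)$ along $\Sigma$. The contracted Bianchi identity gives
\[ \tfrac12\langle\nabla R_G,\nabla u\rangle
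   =\Div\bigl(\Ric_G(\nabla u)\bigr)-\langle\Ric_G,\nabla^2u\rangle=o(1). \]
Hence $R_G(x,\tau)=R_\Sigma(x)+o(1)$ throughout $U$.

\emph{The cross-section is psc.}
The Gauss equation for the graph reads
\[ 2\bigl(\abs A^2+\Ric(\nu,\nu)\bigr)=R_g-R_G+\abs A^2+H^2
   \ge\sigma-R_G . \]
So \eqref{stable} implies
$\int_G(2\abs{\nabla\psi}^2+R_G\psi^2)\ge(\sigma-2\delta)\int_G\psi^2$.
For $\chi\in C^\infty(\Sigma)$, insert $\psi=\chi(x)(1-\abs\tau/\ell)$,
extended by zero outside $U$, and integrate over $\tau$. Since $R_G$ is
bounded, we find
\[ \int_\Sigma\bigl(3\abs{\nabla\chi}^2+R_\Sigma\chi^2\bigr)
   \ge\Bigl(\sigma-\frac6{\ell^2}-o(1)\Bigr)\int_\Sigma\chi^2
   \ge\frac\sigma3\int_\Sigma\chi^2 \]
for large $L$ and all $\chi$.

Let $m=n-1$. If $m=2$, take $\chi=1$ on one component and $\chi=0$ on the
others. By Gauss-Bonnet each component is a sphere. If $m\ge3$, then
$\frac{4(m-1)}{m-2}\ge3$. So on each component the operator
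$-\frac{4(m-1)}{m-2}\Delta_\Sigma+R_\Sigma$ has first eigenvalue
$\lambda>0$, with an eigenfunction $\chi>0$. The metric
$\chi^{4/(m-2)}g_\Sigma$ has scalar curvature $\lambda\chi^{-4/(m-2)}>0$.
\end{proof}

\section{The counterexample}

Let $\pi=\Z^4\times\Z/3$.

\begin{example}\label{surgery}
Give the flat torus $T=\R^5/\Z^5$ a spin structure whose spinors are
antiperiodic in the last coordinate. Let $f\colon T\to B\pi$ induce the
map $\Z^5\to\pi$ which reduces the last coordinate modulo $3$. Choose an
embedded circle representing $3e_5\in\pi_1(T)$. For one of its two normal
framings, the spin structure extends over the trace $V$ of the surgery on
this circle. Let $M$ be the result of that surgery.

We obtain $V$ from $T\times[0,1]$ by attaching a $2$-handle, and from
$M\times[0,1]$ by attaching a $4$-handle. Thus
$\pi_1(M)\cong\pi_1(V)\cong\pi$. The map $f$ extends over $V$, and the
restriction $h\colon M\to B\pi$ classifies the universal covering. By
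construction, $[M,h]=[T,f]$ in $\Omega_5^{spin}(B\pi)$.
\end{example}

\begin{theorem}[Schick]
The closed connected spin manifold $M^5$ has fundamental group
$\Z^4\times\Z/3$ and satisfies $\ind(M,h)=0\in KO_5(C^*_{red}\pi)$, but it
is not psc.
\end{theorem}
\begin{proof}
By Theorem \ref{index}, we may compute the index on $T$. Let $P_t$ be the
unitary operator on twisted spinors given by parallel translation,
$(P_t\xi)(x)=\xi(x+te_5)$. Along the loop $3e_5$ the spinor bundle has
holonomy $(-1)^3$, and the twisting bundle has trivial holonomy. Therefore
$P_3=-1$, and every smooth section $\xi$ satisfies
\[ -2\xi=P_3\xi-\xi=\int_0^3P_t\nabla_{e_5}\xi\,dt . \]
Both bundles are flat, so $D^2=\sum_i\nabla_{e_i}^*\nabla_{e_i}$. In the
Hilbert module norm we get
\[ \norm\xi\le\tfrac32\norm{\nabla_{e_5}\xi}\le\tfrac32\norm{D\xi}. \]
The self-adjoint operator $D$ is thus invertible, and its index is zero.

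The projections of $\pi$ to its five factors define classes
$a_1,\dots,a_4\in H^1(B\pi,\Z)$ and $b\in H^1(B\pi,\Z/3)$. Their product
pulls back to a generator of $H^5(T,\Z/3)$. Since $h_*[M]=f_*[T]$,
\[ \langle h^*(a_1\cup a_2\cup a_3\cup a_4\cup b),[M]\rangle\ne0 . \]
By Corollary \ref{cup}, $M$ is not psc.
\end{proof}

No computation of $KO_*(C^*_{red}\pi)$ or of a bordism group was needed.
The number $3$ can be replaced throughout by any odd integer $p>1$.

\section{Acknowledgements}

The example, and the plan of descending from it to a surface, are due to
Schick \cite{Schick}, who credits Stolz with the homological form of the
descent. A class with finite coefficients is also used to follow the
descent in \cite{Jia}. The passage from stability to positive scalar
curvature is that of Schoen and Yau \cite{SY79}, and Lemma \ref{flat} with
its proof is from \cite{SSY}.

The closest model for Section \ref{graphs} is the treatment of Jang's
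equation by Schoen and Yau \cite{SY81}, developed further in
\cite{AnderssonMetzger,Eichmair}. From there come the capillarity term
$\kappa v$, the gradient estimate, the continuity method, and the
principle that a steep graph approaches a cylinder. Here the steepness is
forced by prescribing large periods for $du$. Stern \cite{Stern} replaced
minimal surfaces by level sets of harmonic circle-valued maps in dimension
three. Metrics $g+du^2$ with $u$ solving an elliptic equation are also used
in \cite{OpenAI}, where they shorten maps and the final obstruction is
taken from minimal hypersurface theory.

\end{document}
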